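\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\D}{\langle D\rangle}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}

\title{Interface effects in scattering by oscillatory potentials\\
with strong singularities: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider one-dimensional scattering for the equation
\[
\left(-\partial_x^2+V_0(x)+q(x,x/\eps)\right)u=k^2u,\qquad \eps\ll1,
\]
where $V_0$ may contain Dirac masses, and $q(x,y)$ is periodic with mean zero
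in $y$ and may jump in $x$. Duch\^ene and Weinstein expanded the transmission
coefficient, $t^\eps(k)$, through order $\eps^2$, as a consequence of a
convergent expansion of the distorted plane waves. We give short,
self-contained proofs of both expansions. The tools are the explicit Green's
function, the error bound for a Riemann sum, and one integration by parts
identity.

The published form of the expansion needs two amendments, and we show by
examples that both are necessary. When $q$ jumps, there is a further corrector
of order $\eps^2$, quadratic in the jumps. Also, the remainder is always
$o(\eps^2)$, but a higher power of $\eps$ requires some regularity of the
integrable part of $V_0$.
\end{abstract}

\noindent{\bf Key words.} Schr\"odinger operator, transmission coefficient,
homogenization, interface correctors, microstructure

\noindent{\bf AMS subject classifications.} 34L25, 35B27, 35J10, 35P25

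\section{Introduction}

To leading order, a wave crossing a finely structured medium sees only the
average of the medium. Two-scale expansions \cite{BLP} supply the corrections
as long as the coefficients depend smoothly on the slow variable. Where the
microstructure is cut off, or meets a singularity, other correctors appear.
These depend on the phase of the microstructure at the interface, and they may
dominate the bulk correctors; see \cite{SV} for eigenvalue problems and
\cite{GW,CGMP} for scattering problems.

Duch\^ene and Weinstein \cite{DW} studied this effect for
\begin{equation}\label{schro}
\left(-\frac{d^2}{dx^2}+V^\eps(x)-k^2\right)u=0,\qquad
V^\eps(x)=V_0(x)+q(x,x/\eps).
\end{equation}
Their proof rests on the preconditioned Lippmann--Schwinger equation of
Golowich and Weinstein \cite{GW}. Its central resolvent estimate is obtained
from the distorted Fourier transform, Sobolev bounds for wave operators, and
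commutator estimates. The coefficients are then extracted from single and
double oscillatory integrals. The question we address is:

\medskip
\noindent{\it Can the interface correctors, with error bounds, be read
directly from the differential equation?}
\medskip

They can, and we obtain the following.
\begin{enumerate}
\item Theorem~\ref{thm:main} is the expansion of $t^\eps(k)$ of
\cite[Theorem 2.1 and Proposition 5.6]{DW}, under weaker hypotheses. In
particular, the error of homogenization is $\cO(\eps)$, and is $\cO(\eps^2)$
if $q$ is continuous in $x$. The statement printed in \cite{DW} is not correct
in full generality. Remark~\ref{rem:compare} lists the amendments.
\item Theorem~\ref{thm:general} contains the expansions of the distorted plane
waves and of the transmission coefficient for a general perturbation $Q$
\cite[Theorems 2.2, 5.1 and 5.5]{DW}, with the same norm and the same
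threshold. The remainder after the quadratic term is cubic in all cases.
\end{enumerate}

The closest earlier argument is that of Duch\^ene, Vuki\'cevi\'c and Weinstein
\cite{DVW}, for potentials with neither Dirac masses nor jumps in the slow
variable. We take two ideas from it: to start from an exact formula for the
difference of two transmission coefficients, and to integrate by parts in that
formula, using the equation satisfied by the exact solution. Regular
potentials are also treated by Borisov and Gadyl'shin \cite{BG}, by Drouot
\cite{Dr} with Fredholm determinants, and by Duch\^ene and Raymond \cite{DR}
with a normal form.

What makes the singular case short is that the perturbation is of size $\eps$
as an operator on the Lipschitz space $W^{1,\infty}(\RR)$. This norm controls
one-sided derivatives at the interfaces, so the exact wave can be replaced by
the homogenized one in every term of order $\eps^2$. No double oscillatory
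integral has to be expanded.

\medskip
\noindent{\bf Outline of paper:} Section~\ref{sec:results} contains the
hypotheses, the theorems and two examples. Section~\ref{sec:background}
recalls the scattering theory we need, and section~\ref{sec:averaging} gives
two elementary estimates on the microstructure. The theorems are proved in
section~\ref{sec:proofs}. Appendix~\ref{sec:Jost} derives the standard bounds
on Jost solutions. Numbered references to \cite{DW} are to its arXiv version.

\section{Main results and Discussion}\label{sec:results}

We write $\jx=(1+x^2)^{1/2}$ and $[U]_a=U(a+)-U(a-)$. For a function $b(x,y)$
we set $b_\eps(x)=b(x,x/\eps)$. Integrals without limits are over $\RR$.

\medskip
\noindent{\bf Hypotheses (V).} The potential $V^\eps=V_0+q_\eps$ is real, and:
\begin{enumerate}
\item {\it Background:} $V_0=V_{reg}+\sum_{j=0}^{N-1}c_j\,\delta(x-x_j)$,
with $\jx V_{reg}\in L^1(\RR)$.
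\item {\it Microstructure:} $q(x,y)=\sum_{l\ne0}q_l(x)e^{2\pi ily}$ is a Borel
function, $1$-periodic with mean zero in $y$. There are points
$-\infty=a_0<a_1<\dots<a_{M+1}=\infty$ such that
\[
\sum_{j=0}^M\int_0^1\|q(\cdot,y)\|_{C^3(a_j,a_{j+1})}^2\,dy<\infty .
\]
\item {\it Decay:} $\int\int_0^1\jx^{2\rho}|q(x,y)|^2\,dy\,dx<\infty$ for some
$\rho>7$.
\end{enumerate}

\noindent{\bf Hypothesis (G).} The set $K\subset\RR$ is compact, and
$0\notin K$ unless $V_0$ is generic (see section~\ref{sec:background}).
\medskip

The hypotheses of \cite{DW} imply these; for the third item use Parseval's
identity. We do not need the sign condition $V^\eps\ge0$.

Let $t_0^{hom}$, $e_\pm$, $R$ and $G$ be the transmission coefficient,
distorted plane waves, outgoing resolvent and Green's function of $V_0$. They
are defined in section~\ref{sec:background}, where $e_-/k$ is also given a
meaning at $k=0$. The set of interfaces is
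$\Omega=\{a_1,\dots,a_M\}\cup\{x_0,\dots,x_{N-1}\}$. To each $a\in\Omega$ we
attach the real number
\begin{equation}\label{gamma}
\gamma_a=\frac{i}{2\pi}\sum_{l\ne0}[q_l]_a\,\frac{e^{2\pi ila/\eps}}{l}.
\end{equation}
The remainder is measured by a modulus of continuity of $V_{reg}$,
\[
\omega(\eps)=\sup_{n\in\ZZ}\ \sup_{0\le h\le\eps}\
\int_n^{n+1}|V_{reg}(x+h)-V_{reg}(x)|\,dx,
\]
and by a rate which reflects the decay of $q$,
\[
\eta(\eps)=
\begin{cases}
\eps&\text{if $q$ has compact support in $x$},\\
\eps\log^2(1/\eps)&\text{if $\|q(x,\cdot)\|_{L^2(0,1)}$ decays exponentially},\\
\eps^{1-7/\rho}&\text{in general}.
\end{cases}
\]
Since translations are continuous in $L^1$, $\omega(\eps)\to0$ as $\eps\to0$.
Moreover $\omega(\eps)=\cO(\eps)$ if the variation of $V_{reg}$ on unit
intervals is uniformly bounded, for instance if $V_{reg}$ is piecewise $C^1$
with bounded derivative.

\begin{theorem}\label{thm:main}
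Assume Hypotheses {\bf (V)} and {\bf (G)}. There are $\eps_0,C>0$ such that,
for $0<\eps<\eps_0$ and $k\in K$, the transmission coefficient of $V^\eps$
satisfies
\begin{equation}\label{expansion}
t^\eps=t_0^{hom}+\eps\,t_1^\eps
+\eps^2\left(t_2^{hom}+t_2^\eps+t_{2,int}^\eps\right)+t_{rem}^\eps,
\end{equation}
where
\begin{align}
t_1^\eps&=\frac1{2ik}\sum_{a\in\Omega}\gamma_a\,e_+(a)e_-(a),\label{t1}\\
t_2^{hom}&=\frac{i}{8k\pi^2}\sum_{l\ne0}\frac1{l^2}
 \int|q_l|^2\,e_+e_-\,dx,\label{t2hom}\\
t_2^\eps&=\frac{i}{8k\pi^2}\sum_{a\in\Omega}\sum_{l\ne0}
 \big[\partial_x(q_l\,e_+e_-)\big]_a\frac{e^{2\pi ila/\eps}}{l^2},\label{t2}\\
t_{2,int}^\eps&=-\frac1{2ik}\sum_{a,b\in\Omega}
 \gamma_a\gamma_b\,e_-(a)\,G(a,b)\,e_+(b),\label{t2int}\\
|t_{rem}^\eps|&\le C\eps^2\big(\omega(\eps)+\eta(\eps)\big).\label{trem}
\end{align}
The coefficients \eqref{t1}--\eqref{t2int} are bounded uniformly in $\eps$
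and $k$.
\end{theorem}

Thus $t_1^\eps$ and $t_{2,int}^\eps$ come from the jumps of $q$. They are the
first two Born terms of the point interactions
$\eps\sum_a\gamma_a\delta(x-a)$. The term $t_2^\eps$ comes from the Dirac
masses and from the jumps of $q$ and $\partial_xq$. The term $t_2^{hom}$ is
the bulk corrector.

For a general perturbation $Q$ we use the norm of \cite{GW,DW}. Fix
$\sigma>3/2$, let $\chi=\jx^{-\sigma}$ and $\D=(1-\partial_x^2)^{1/2}$, and put
\[
|||Q|||=\big\|\D^{-1}\chi^{-1}Q\,\chi^{-1}\D^{-1}\big\|_{L^2\to L^2},
\qquad T_R(k)=\D\,\chi R(k)\chi\,\D .
\]

\begin{theorem}\label{thm:general}
Let $V_0$ be as in Hypotheses {\bf (V)}, and assume {\bf (G)}. Then $T_R(k)$
is bounded on $L^2$, uniformly in $k\in K$. Set
$\tau_0=1/\sup_K\|T_R(k)\|$. Let $V=V_0+Q$, with $Q$ real,
$\jx^{2\sigma}Q\in L^2$ and $\kappa\equiv|||Q|||/\tau_0<1$. Then, for all
$k\in K$ and $n\ge0$, the distorted plane wave and the transmission
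coefficient of $V$ satisfy
\begin{align}
\Big\|\D\chi\Big(e_{V+}-\sum_{m=0}^n(-RQ)^me_+\Big)\Big\|_{L^2}
 &\le C\,\frac{\kappa^{n+1}}{1-\kappa},\label{waveQ}\\
\Big|\,t_V-t_0^{hom}-\frac1{2ik}\sum_{m=1}^n\int e_-\,Q\,(-RQ)^{m-1}e_+\,dx\Big|
 &\le C\,\frac{\kappa^{n+1}}{1-\kappa},\label{tQ}
\end{align}
where $C$ depends only on $V_0$, $K$ and $\sigma$.
\end{theorem}

\begin{remark}\label{rem:compare}
{\bf Comparison with \cite{DW}.} The coefficients \eqref{t1}--\eqref{t2} are
those of Duch\^ene and Weinstein. In \eqref{t2} the sum includes the Dirac
masses, as it does in their section 4.2. There are three differences.
\begin{itemize}
\item[(a)] The term $t_{2,int}^\eps$ is absent from \cite{DW}. It vanishes
when $q$ is continuous in $x$. In general it cannot be omitted; see the first
example below.
\item[(b)] If $\omega(\eps)=\cO(\eps)$, then \eqref{trem} gives the three
rates of \cite[Proposition 5.6]{DW}: $\cO(\eps^3)$, $\cO(\eps^{3-})$, and
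$\cO(\eps^\beta)$ with $\beta=3-7/\rho>2$. Regularity of $V_{reg}$ is not among
the hypotheses of \cite{DW}, but their proof treats $e_\pm$ as piecewise
$C^3$. Without some such regularity the rates are false; see the second
example.
\item[(c)] The quadratic term in \eqref{tQ} carries a minus sign, which is
missing from \cite[Theorem 2.2]{DW}.
\end{itemize}
\end{remark}

\subsection{Two specific structures}

Both examples satisfy all the hypotheses of \cite{DW}, including
$V^\eps\ge0$. Fix $k\ne0$, so that $e_\pm$ have no zeros
(Lemma~\ref{lem:Jost}). Let $V_*\ge0$ be smooth, compactly supported and equal
to $1$ on $[-1,1]$. Let $\theta$ be smooth and supported in $[-1,1]$, with
$0\le\theta\le\theta(0)=1$.

\begin{enumerate}
\item {\it A single jump.} Take $V_0=V_*$ and
$q=\theta(x)\mathbf 1_{x>0}\sin2\pi y$. Then $\Omega=\{0\}$ and
$\gamma_0=1/(2\pi)$. Hence $t_{2,int}^\eps$ is a nonzero constant, while
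$t_{rem}^\eps=\cO(\eps^3)$.

Conservation of flux gives an independent check. Keep this $q$ and take
$V_0=0$. Then $t_1^\eps=1/(4\pi ik)$, and $t_2^{hom}$, $t_2^\eps$ are purely
imaginary. Without $t_{2,int}^\eps=-1/(4\pi k)^2$ we would have
$|t^\eps|^2=1+\eps^2/(4\pi k)^2+\cO(\eps^3)>1$, which is impossible.

\item {\it A continuous but rough background.} Take $q=\theta(x)\cos2\pi y$ and
\[
V_0=V_*(x)\Big(3+\sum_{m\ge1}m^{-2}\cos(2\pi2^mx)\Big).
\]
Let $\psi=e_+e_-/(2ik)$, and choose the support of $\theta$ so small that
$\int\theta\psi\ne0$. Formula \eqref{refined} below gives
\[
t_{rem}^\eps=-\frac{\eps^2}{2\pi^2}\int V_0\,\theta\psi\cos(2\pi x/\eps)\,dx
+\cO(\eps^3).
\]
The function $\theta\psi$ is $C^1$ with compact support, so its Fourier
transform is $\cO(1/|\xi|)$. For $\eps=2^{-n}$ the integral is therefore
$\frac1{2n^2}\int\theta\psi+\cO(2^{-n})$. Along this sequence the remainder
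has exact order $\eps^2/\log^2\eps$.
\end{enumerate}

\section{Background on one-dimensional scattering theory}\label{sec:background}

Let $W$ be a real potential of the same form as $V_0$. A solution of
$-u''+Wu=k^2u$ is a continuous function which satisfies the equation in the
sense of distributions. Thus $u'$ is locally absolutely continuous between the
Dirac masses, and $[u']_{x_j}=c_ju(x_j)$. The next lemma is classical
\cite{DT}; it is proved in Appendix~\ref{sec:Jost}.

\begin{lemma}\label{lem:Jost}
There are solutions $f_\pm(x;k)$ with $f_\pm-e^{\pm ikx}\to0$ as
$x\to\pm\infty$. For $k$ in a bounded subset of $\RR$,
\begin{equation}\label{Jostbounds}
|f_\pm(x)|\le C\big(1+\max(\mp x,0)\big),\qquad |kf_\pm(x)|+|f_\pm'(x)|\le C.
\end{equation}
The Wronskian $w(k)=f_+f_-'-f_+'f_-$ is continuous in $k$. If $k\neq0$, then
$w(k)\ne0$ and $f_\pm$ have no zeros.
\end{lemma}

The potential is {\it generic} if $w(0)\ne0$. Whenever $w(k)\ne0$, the
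transmission coefficient and the distorted plane waves are $t_W=-2ik/w$ and
$e_{W\pm}=t_Wf_\pm$. For $k\ne0$, expanding $f_+$ in the basis
$f_-(\cdot\,;\pm k)$ gives
\begin{equation}\label{asymptotics}
e_{W+}=t_We^{ikx}+o(1)\quad(x\to+\infty),\qquad
e_{W+}=e^{ikx}+r_We^{-ikx}+o(1)\quad(x\to-\infty).
\end{equation}

From now on $f_\pm$, $w$ and $e_\pm$ refer to $W=V_0$, and $k\in K$. By
{\bf (G)}, $|w|$ is bounded below on $K$. Define
\[
v=\frac{e_-}{2ik}=-\frac{f_-}{w},\qquad
G(x,\zeta)=\frac{f_+(\max(x,\zeta))\,f_-(\min(x,\zeta))}{w},\qquad
RF(x)=\int G(x,\zeta)F(\zeta)\,d\zeta.
\]
The bounds \eqref{Jostbounds} give, uniformly in $k\in K$,
\begin{gather}
|e_+|+|e_+'|+|v'|\le C,\qquad |v|\le C\jx,\label{ebounds}\\
|\partial_x^i\partial_\zeta^jG(x,\zeta)|\le C\langle\zeta\rangle
\qquad(i,j\in\{0,1\},\ x\ne\zeta).\label{Gbounds}
\end{gather}
For \eqref{Gbounds}, note that
$(1+\max(-x,0))(1+\max(\zeta,0))\le1+|\zeta|$ when $\zeta<x$, and argue
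symmetrically when $\zeta>x$.

If $\jx F\in L^1$, variation of constants shows that
$(-\partial_x^2+V_0-k^2)RF=F$ and $(RF)'=\int\partial_xG(\cdot,\zeta)F(\zeta)\,d\zeta$.
Moreover,
\begin{equation}\label{farfield}
RF(x)=\frac{f_\pm(x)}{w}\int f_\mp F+o(1)\qquad(x\to\pm\infty).
\end{equation}
The next lemma reduces both theorems to a bound on the operator $RQ$.

\begin{lemma}\label{lem:LS}
Let $V=V_0+Q$, with $Q$ real and $\jx Q\in L^1$, and let $k\in K$. Suppose
that $RQ$ has norm at most $\kappa<1$ on a normed space of functions
containing $W^{1,\infty}(\RR)$. Then $u=e_{V+}$ satisfies
\begin{equation}\label{LS}
u=e_+-R(Qu),\qquad t_V-t_0^{hom}=\int Q\,u\,v\,dx,
\end{equation}
and, in the norm of that space,
\begin{equation}\label{Born}
\Big\|u-\sum_{m=0}^n(-RQ)^me_+\Big\|\le\frac{\kappa^{n+1}}{1-\kappa}\,\|e_+\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $k\ne0$. Lemma~\ref{lem:Jost}, applied to $V$, shows that
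$u\in W^{1,\infty}$. The function $u-e_++R(Qu)$ solves the equation with
potential $V_0$. By \eqref{asymptotics} and \eqref{farfield}, it is asymptotic
to a multiple of $e^{\pm ikx}$ as $x\to\pm\infty$. It is therefore a multiple
of both $f_+$ and $f_-$, and so it vanishes. This is the first identity in
\eqref{LS}, and the second follows on letting $x\to+\infty$. The first
identity gives $\|u\|\le\|e_+\|/(1-\kappa)$. Iterating it shows that the
difference in \eqref{Born} equals $(-RQ)^{n+1}u$.

Let $k=0$. Then $V_0$ is generic, $e_+=0$ and $t_0^{hom}=0$. It suffices to
show that $V$ is generic, for then $u=0$ and $t_V=0$. If it is not, its two
Jost solutions are proportional, which gives a nonzero solution
$\phi\in W^{1,\infty}$. By \eqref{Gbounds}, $\phi+R(Q\phi)$ is a bounded
zero-energy solution for $V_0$. A solution independent of $f_\pm$ grows
linearly at $\pm\infty$, so $\phi+R(Q\phi)$ is a multiple of both $f_+$ and
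$f_-$, and vanishes. This contradicts $\kappa<1$.
\end{proof}

\section{Homogenization / Averaging over the fast scale}\label{sec:averaging}

In this section and the next, $0<\eps<1/e$, and constants do not depend on
$\eps$ or on $k\in K$. Let $p$ and $P$ be the periodic, mean zero primitives
of $q$ in the fast variable:
\begin{equation}\label{pP}
p(x,y)=\sum_{l\ne0}\frac{q_l(x)}{2\pi il}\,e^{2\pi ily},\qquad
P(x,y)=-\sum_{l\ne0}\frac{q_l(x)}{4\pi^2l^2}\,e^{2\pi ily}.
\end{equation}
Thus $\partial_yp=q$, $\partial_yP=p$ and $\gamma_a=-[p(\cdot,a/\eps)]_a$. A
periodic function of mean zero is bounded by the $L^1(0,1)$ norm of its
derivative. Hence, for $x\notin\Omega$ and $m\le3$,
\begin{equation}\label{Am}
|\partial_x^mp(x,y)|,\ |\partial_x^mP(x,y)|\ \le\
A_m(x)\equiv\int_0^1|\partial_x^mq(x,y')|\,dy'\ \le\ C.
\end{equation}
The first lemma, an interpolation of Landau--Kolmogorov type, transfers the
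decay of $q$ to its derivatives.

\begin{lemma}\label{lem:decay}
We have $A_0+A_1+A_2\le C\mu$, where $\mu=\mathbf 1_{[-L_0,L_0]}$,
$\mu=e^{-c|x|}$ or $\mu=\jx^{-2\rho/7}$ in the three cases defining $\eta$,
for some $L_0\ge1$ or $c>0$.
\end{lemma}

\begin{proof}
The first case is clear, and in the others we may assume $|x|$ large. Let
$g\in C^3[x,x+1]$, $0<h\le1$ and $m\le2$. Compare $g$ on $[x,x+h]$ with its
quadratic Taylor polynomial at $x$. Since all norms on quadratic polynomials
are equivalent, scaling gives
\[
h^m|g^{(m)}(x)|\le C\big(h^{-1/2}\|g\|_{L^2(x,x+1)}+h^3\sup|g'''|\big).
\]
Take $g=q(\cdot,y)$ and integrate in $y$. This yields
\[
A_m(x)\le C\big(h^{-5/2}\|q\|_{L^2((x,x+1)\times(0,1))}+h\big).
\]
The $L^2$ norm is at most $C\mu(x)^{7/2}$, for a suitable $c$ in the
exponential case. Choose $h=\mu(x)$.
\end{proof}

Since $2\rho/7>2$, in all three cases
\begin{equation}\label{summable}
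\sum_{n\in\ZZ}\ \sup_{[n,n+1]}\jx\mu(x)<\infty.
\end{equation}
In particular $\jx\mu$ is bounded, integrable and tends to zero at infinity.

The second lemma is the familiar error bound for Riemann sums. Let
$\cV(b)=\int_0^1\operatorname{Var}b(\cdot,y)\,dy$, where $\operatorname{Var}$
is the total variation on $\RR$.

\begin{lemma}\label{lem:average}
Let $b(x,y)$ be Borel, $1$-periodic in $y$ and integrable on
$\RR\times(0,1)$, with $\cV(b)<\infty$. Then $b_\eps\in L^1$ and
\[
\Big|\int b_\eps\,dx-\int\!\!\int_0^1b\,dy\,dx\Big|\le\eps\,\cV(b).
\]
\end{lemma}

\begin{proof}
The substitution $x=\eps(n+y)$ gives
$\int b_\eps\,dx=\int_0^1\eps\sum_{n\in\ZZ}b(\eps(n+y),y)\,dy$. For fixed $y$
the integrand is a Riemann sum of mesh $\eps$ for $\int b(x,y)\,dx$, with
error at most $\eps\operatorname{Var}b(\cdot,y)$. The same argument, applied
first to $|b|$, gives absolute convergence.
\end{proof}

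Suppose that $\phi(x)$ is locally Lipschitz apart from at most one jump, and
that $|\phi|+|\phi'|\le\jx$. Then Lemma~\ref{lem:decay} gives
$\cV(q\phi)\le C\int\jx\mu+C\sup\jx\mu\le C$, the second term accounting for
the jumps. Applying Lemma~\ref{lem:average} to $\jx|q|$ and to $q\phi$, we
obtain
\begin{equation}\label{small}
\int\jx|q_\eps|\,dx\le C,\qquad\Big|\int q_\eps\,\phi\,dx\Big|\le C\eps.
\end{equation}

\section{Rigorous analysis of the scattering problem}\label{sec:proofs}

\subsection{The distorted plane wave in the Lipschitz norm}

\begin{proposition}\label{prop:Lip}
The operator $Rq_\eps$ has norm at most $C\eps$ on $W^{1,\infty}(\RR)$.
\end{proposition}

\begin{proof}
Fix $x$ and $U\in W^{1,\infty}$. By \eqref{Gbounds}, we may apply
\eqref{small} to $G(x,\cdot)U$ and to $\partial_xG(x,\cdot)U$, after dividing
them by $C\|U\|_{W^{1,\infty}}$. The two integrals are $R(q_\eps U)(x)$ and
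its derivative.
\end{proof}

Let $\eps$ be so small that this norm is at most $1/2$, and let
$u=e_{V^\eps+}$. Lemma~\ref{lem:LS} applies with $Q=q_\eps$. So the Born
series of $u$ converges in $W^{1,\infty}$, with error $\cO(\eps^{n+1})$ after
the term of degree $n$. In particular,
\begin{equation}\label{apriori}
\|u-e_+\|_{W^{1,\infty}}\le C\eps.
\end{equation}

\subsection{The interface identity}

Let $g=v$ and $\Sigma=\Omega$, or else let $g=G(z,\cdot)$ and
$\Sigma=\Omega\cup\{z\}$ for some $z\in\RR$. In both cases $g$ is continuous,
$|g|+|g'|\le C\jx$, and $g''=(V_{reg}-k^2)g$ off $\Sigma$. For
$U\in W^{1,\infty}$ such that $U'$ has one-sided limits on $\Sigma$, define
\begin{align*}
B[U,g](x,y)&=\big(P_{xx}+Pq+2(V_{reg}-k^2)P\big)Ug+2P_x\,(Ug)'+2P\,U'g',\\
S[U,g]&=\sum_{a\in\Sigma}\big[\partial_x\big(P(\cdot,a/\eps)\,Ug\big)\big]_a
 +\int B[U,g]_\eps\,dx.
\end{align*}

\begin{proposition}\label{prop:identity}
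The linear functional $S[\,\cdot\,,g]$ satisfies
$|S[U,g]|\le C\|U\|_{W^{1,\infty}}$, uniformly in $z$, and
\begin{equation}\label{identity}
\int q_\eps\,u\,g\,dx=\eps\sum_{a\in\Omega}\gamma_a\,u(a)g(a)+\eps^2S[u,g].
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{Am} and Lemma~\ref{lem:decay},
\[
|\partial_x(PUg)|\le C\jx\mu\,\|U\|_{W^{1,\infty}},\qquad
|B[U,g]_\eps|\le C\jx\mu\,\big(1+|V_{reg}|+|q_\eps|\big)\|U\|_{W^{1,\infty}}.
\]
The bound on $S$ follows from \eqref{summable} and \eqref{small}.

Put $\phi=ug$ and
\[
\Phi=\eps\,(p\phi)_\eps-\eps^2\big(\partial_x(P\phi)\big)_\eps .
\]
Off $\Sigma$, the function $\Phi$ is locally absolutely continuous, and it may
be differentiated by the rule $d/dx=\partial_x+\eps^{-1}\partial_y$. (Although
$q$ is rough in $y$, this follows from Fubini's theorem, because the $C^1$
norm of $q(\cdot,y)$ on each piece is integrable in $y$.) The terms of order
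$\eps$ cancel, and we are left with
\[
\Phi'=q_\eps\phi-\eps^2\big(\partial_x^2(P\phi)\big)_\eps .
\]
The equations for $u$ and $g$ give
$\phi''=(q_\eps+2V_{reg}-2k^2)\phi+2u'g'$ off $\Sigma$. Hence
$(\partial_x^2(P\phi))_\eps=B[u,g]_\eps$. Since $\Phi\to0$ at infinity,
$\int\Phi'=-\sum_{a\in\Sigma}[\Phi]_a$. This is \eqref{identity}, because
$\phi$ is continuous and $[p_\eps]_a=-\gamma_a$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We use \eqref{identity} twice. First take $g=G(z,\cdot)$. With \eqref{LS} and
\eqref{apriori}, this gives the interface corrector of the wave itself,
uniformly in $z\in\RR$:
\begin{equation}\label{wave}
u(z)=e_+(z)-\eps\sum_{b\in\Omega}\gamma_b\,G(z,b)\,e_+(b)+\cO(\eps^2).
\end{equation}
Next take $g=v$. By \eqref{LS}, the left side of \eqref{identity} is
$t^\eps-t_0^{hom}$. On the right side, substitute \eqref{wave} for $u(a)$, and
note that $S[u,v]=S[e_+,v]+\cO(\eps)$ by \eqref{apriori}. We obtain
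\begin{equation}\label{almost}
t^\eps-t_0^{hom}=\eps\,t_1^\eps+\eps^2\,t_{2,int}^\eps+\eps^2S[e_+,v]+\cO(\eps^3).
\end{equation}

It remains to evaluate $S[e_+,v]$. Put $\psi=e_+v=e_+e_-/(2ik)$, so that
$|\psi|+|\psi'|\le C\jx$. By \eqref{pP}, the sum of jumps in $S[e_+,v]$ is
exactly $t_2^\eps$. The integrand splits into three parts:
\[
B[e_+,v]=Pq\,\psi+b+2V_{reg}P\psi,\qquad
b\equiv P_{xx}\psi+2P_x\psi'+2P\,(e_+'v'-k^2\psi).
\]
The last two have mean zero in $y$. We apply Lemma~\ref{lem:average} to each
part.

\medskip
\noindent{\bf The bulk corrector.} Since $P$ and $P_x$ are bounded,
$\cV(Pq\psi)\le C$, as in the proof of \eqref{small}. Parseval's identity
gives $\int_0^1Pq\,dy=-\sum_l|q_l|^2/(4\pi^2l^2)$. Hence
\[
\int(Pq\psi)_\eps\,dx=t_2^{hom}+\cO(\eps).
\]

\noindent{\bf The term $b$.} We have $|b|\le C\jx\mu$. Off $\Omega$ we also
have $|\partial_xb|\le C(\jx+|V_{reg}|)$, by \eqref{Am},
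Lemma~\ref{lem:decay} and the equations for $e_+$ and $v$. Thus
$\cV(\mathbf 1_{[-L,L]}b)\le CL^2$ for $L\ge1$, and
\[
\Big|\int b_\eps\,dx\Big|\le C\eps L^2+C\int_{|x|>L}\jx\mu\,dx.
\]
In the three cases take $L=L_0$, $L=1+c^{-1}\log(1/\eps)$ and
$L=\eps^{-7/(2\rho)}$. The right side is then $\cO(\eta(\eps))$. Since
$\eps\le\eta(\eps)$, we have proved \eqref{expansion} with
\begin{equation}\label{refined}
t_{rem}^\eps=2\eps^2\int V_{reg}\,P_\eps\,\psi\,dx+\cO\big(\eps^2\eta(\eps)\big).
\end{equation}

\noindent{\bf The term containing $V_{reg}$.} Let
$\widetilde V(x)=\eps^{-1}\int_0^\eps V_{reg}(x+h)\,dh$. On every interval
$I=[n,n+1]$,
\[
\int_I|V_{reg}-\widetilde V|\le\omega(\eps),\qquad
\int_I|\widetilde V'|\le\frac{\omega(\eps)}\eps,\qquad
\sup_I|\widetilde V|\le\|V_{reg}\|_{L^1}+\frac{\omega(\eps)}\eps .
\]
Also $|P\psi|+|\partial_x(P\psi)|\le C\jx\mu$. Summing over $n$ with
\eqref{summable}, we get
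\[
\int\big|(V_{reg}-\widetilde V)P_\eps\psi\big|\,dx\le C\omega(\eps),\qquad
\cV(\widetilde VP\psi)\le C\Big(1+\frac{\omega(\eps)}\eps\Big).
\]
By Lemma~\ref{lem:average}, the integral in \eqref{refined} is
$\cO(\omega(\eps)+\eps)$. This proves \eqref{trem}. Finally, the coefficients
\eqref{t1}--\eqref{t2int} are bounded by \eqref{ebounds}, \eqref{Gbounds},
\eqref{Am} and Lemma~\ref{lem:decay}. \qed

\subsection{General perturbations: proof of Theorem~\ref{thm:general}}

We use the norms $\|\phi\|_{H^s}=\|\D^s\phi\|_{L^2}$. Since $L^2$ is dense in
$H^{-1}$, the uniform boundedness of $T_R$ amounts to the following estimate.

\begin{proposition}\label{prop:TR}
For $\phi\in L^2$ and $k\in K$, we have
$\|\chi R(\chi\phi)\|_{H^1}\le C\|\phi\|_{H^{-1}}$.
\end{proposition}

\begin{proof}
Let $U=R(\chi\phi)$. As $\jx\chi\in L^2$, \eqref{Gbounds} shows that
$\chi\,G(x,\cdot)$ is bounded in $H^1$, uniformly in $x$. Therefore
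$\|U\|_{L^\infty}\le C\|\phi\|_{H^{-1}}$. The equation for $U$ gives
\[
(1-\partial_x^2)(\chi U)=\chi^2\phi+(1+k^2-V_0)\chi U-2(\chi'U)'+\chi''U .
\]
Multiplication by $\chi^2$ is bounded on $H^{-1}$. The other terms have
$H^{-1}$ norm at most $C\|U\|_{L^\infty}$, because
$\chi,\chi',\chi''\in L^2$, $V_0$ is a finite measure, and finite measures
belong to $H^{-1}(\RR)$. Since $1-\partial_x^2$ is an isometry from $H^1$ onto
$H^{-1}$, the estimate follows.
\end{proof}

Let $X$ be the space with norm $\|U\|_X=\|\chi U\|_{H^1}$. It contains
$W^{1,\infty}$, and \eqref{ebounds} gives $\|e_+\|_X+\|v\|_X\le C$. For
$U\in X$ write $QU=\chi\phi$, where $\phi=(\chi^{-2}Q)(\chi U)\in L^2$. By the
definition of $|||Q|||$, we have $\|\phi\|_{H^{-1}}\le|||Q|||\,\|U\|_X$. Hence
\[
\|R(QU)\|_X\le\|T_R\|\,|||Q|||\,\|U\|_X\le\kappa\|U\|_X,\qquad
\Big|\int Q\,U\,v\,dx\Big|\le C\kappa\|U\|_X .
\]
By the first inequality, $I+RQ$ is invertible on $X$. So the
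Lippmann--Schwinger equation has exactly one solution there, and the same
holds for its preconditioned form, which is the conjugate by $\D\chi$. Since
$\jx Q\in L^1$, Lemma~\ref{lem:LS} applies, and \eqref{Born} is \eqref{waveQ}.
By \eqref{LS}, the difference in \eqref{tQ} equals $\int Q\,U\,v\,dx$ with
$U=(-RQ)^ne_{V+}$. As $\|U\|_X\le C\kappa^n/(1-\kappa)$, the second inequality
gives \eqref{tQ}. \qed

\appendix
\section{The Jost solutions}\label{sec:Jost}

We prove Lemma~\ref{lem:Jost} for $f_+$; the case of $f_-$ follows by
reflection. Regard $W$ as a measure, and solve
\begin{equation}\label{Volterra}
f_+(x)=e^{ikx}+\int_{(x,\infty)}\frac{\sin k(\zeta-x)}{k}\,f_+(\zeta)\,W(d\zeta)
\end{equation}
by iteration. Let $d(x)=1+\max(-x,0)$ and
$\Lambda=\int(1+|\zeta|)\,|W|(d\zeta)$. For $\zeta>x$,
\[
\Big|\frac{\sin k(\zeta-x)}{k}\Big|\,d(\zeta)\le(\zeta-x)\,d(\zeta)
\le d(x)\,(1+|\zeta|).
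\]
So the $n$th term of the iteration is at most $d(x)\Lambda^n/n!$. The series
converges to a solution which is continuous in $k$, with $|f_+|\le e^\Lambda d$
and $\int|f_+|\,|W|(d\zeta)\le\Lambda e^\Lambda$.

Multiplying \eqref{Volterra} by $k$, or differentiating it in $x$, now bounds
$kf_+$ and $f_+'$. The same formulas show that $f_+'$ is continuous in $k$,
and that $f_+-e^{ikx}$ and $f_+'-ike^{ikx}$ tend to zero as $x\to+\infty$.

Finally, $W$ is real, so $\operatorname{Im}(\overline{f_\pm}f_\pm')$ is
constant in $x$, and its value is $\pm k$. For $k\ne0$ this shows that $f_\pm$
have no zeros and are not proportional. Hence $w(k)\ne0$. \qed

\begin{thebibliography}{99}

\bibitem{BLP} A.~Bensoussan, J.-L.~Lions and G.~Papanicolaou,
{\it Asymptotic Analysis for Periodic Structures}, North-Holland, Amsterdam, 1978.

\bibitem{BG} D.~I.~Borisov and R.~R.~Gadyl'shin,
{\it On the spectrum of the Schr\"odinger operator with a rapidly oscillating
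compactly supported potential}, Theoret. and Math. Phys., 147 (2006),
pp.~496--500.

\bibitem{CGMP} F.~Cakoni, B.~B.~Guzina, S.~Moskow and T.~Pangburn,
{\it Scattering by a bounded highly oscillating periodic medium and the effect
of boundary correctors}, SIAM J. Appl. Math., 79 (2019).

\bibitem{DT} P.~Deift and E.~Trubowitz,
{\it Inverse scattering on the line}, Comm. Pure Appl. Math., 32 (1979),
pp.~121--251.

\bibitem{Dr} A.~Drouot,
{\it Scattering resonances for highly oscillatory potentials}, arXiv:1509.04198.

\bibitem{DR} V.~Duch\^ene and N.~Raymond,
{\it Spectral asymptotics for the Schr\"odinger operator on the line with
spreading and oscillating potentials}, arXiv:1609.01990.

\bibitem{DVW} V.~Duch\^ene, I.~Vuki\'cevi\'c and M.~I.~Weinstein,
{\it Scattering and localization properties of highly oscillatory potentials},
Comm. Pure Appl. Math., 67 (2014); arXiv:1201.3904.

\bibitem{DW} V.~Duch\^ene and M.~I.~Weinstein,
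{\it Scattering, homogenization, and interface effects for oscillatory
potentials with strong singularities}, Multiscale Model. Simul., 9 (2011);
arXiv:1010.2694.

\bibitem{GW} S.~E.~Golowich and M.~I.~Weinstein,
{\it Scattering resonances of microstructures and homogenization theory},
Multiscale Model. Simul., 3 (2005), pp.~477--521.

\bibitem{SV} F.~Santosa and M.~Vogelius,
{\it First-order corrections to the homogenized eigenvalues of a periodic
composite medium}, SIAM J. Appl. Math., 53 (1993), pp.~1636--1668.

\end{thebibliography}
\end{document}
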